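\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\fa}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\title{Global asymptotics of a quasilinear PDE in random environment\\ by a spatial Doss--Sussmann transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the quasilinear equation with spatial white noise that arises from the zero-range process in a Sinai-type environment. Funaki, Hoshino, Sethuraman and Xie proved that, on the torus, the solutions with smeared noise converge in probability up to a random time. We prove almost sure convergence for all times, both on the torus and on the whole line, with a general nonlinearity. The result is deterministic: the noise may be the derivative of any bounded function plus any function of sublinear growth. On the torus, the solution is Lipschitz in the primitive of the noise and converges exponentially fast to a unique stationary state, with no smallness condition. For periodic noise with continuous primitive, the global convergence extends to degenerate diffusions.
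\end{abstract}

\section{Introduction}

This paper concerns a one dimensional quasilinear PDE with a smeared spatial noise, and its limit as the smearing is removed. We show that the limit exists globally in time and space, and we determine its long time behavior on the torus. The main tool is a change of unknown, after which the noise appears only through measurable coefficients.

\subsection{PDE in random environment and earlier results}

Let $\nabla=\partial_x$, $\Delta=\partial_x^2$, and let $\xi=\dot w$ be the distributional derivative of a function $w=w(x)$. We study
\begin{equation}\label{eq:v}
\partial_t v=\Delta\{\fa(v)\}+\nabla\{\chi(v)\xi\}
\end{equation}
through its integrated form, in which $v=\nabla u$:
\begin{equation}\label{eq:u}
\partial_t u=\nabla\{\fa(\nabla u)\}+\chi(\nabla u)\,\xi,\qquad u(0)=u_0 .
\end{equation}
When $\chi$ is a multiple of $\fa$ and $\xi$ is a smeared white noise, \eqref{eq:v} is the hydrodynamic equation of a zero-range process in a Sinai-type environment, derived by Landim, Pacheco, Sethuraman and Xue \cite{LPSX}.

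Funaki, Hoshino, Sethuraman and Xie \cite{FHSX} posed on $\R$ the problem of removing the smearing, and treated it on $\T=\R/\mathbb Z$ by paracontrolled calculus. They assume $\fa',\chi\in C_b^3$, $\inf\fa'>0$ and $u_0\in C^\a$ with $\a\in(\frac43,\frac32)$. Their Theorem 1.1 gives convergence in probability, up to a random time $T>0$, in the norm
$$
\|f\|_{\mathcal L_T^\a}=\sup_{t\le T}\|f(t)\|_{C^\a}+\sup_{s<t\le T}\frac{\|f(t)-f(s)\|_\infty}{|t-s|^{\a/2}} .
$$
The strongest later result that we know is due to Funaki and Xie \cite{FX}. On $\T$, for $\chi=\fa\in C^4$ and $\a\in(\frac{13}9,\frac32)$, they prove global solvability. They also prove exponential convergence to equilibrium if a constant $\mu_\xi$, which vanishes exactly when $\xi$ has mean zero, is small. Their method divides $\fa(v)$ by a stationary solution, and they observe that a maximum principle then applies to continuous $w$ \cite[Remark 2.1]{FX}. In \cite[Remark 2.2]{FX} they solve the zero-flux stationary equation for general $\chi$, and leave open the problem of finding a suitable transformation in that case.

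The linear equation is associated with the Brox diffusion \cite{Br}. It can be treated for continuous $w$ by means of the scale function; see \cite{FRW}. For the global theory of semilinear equations with a distributional drift that enters linearly, see \cite{ZZZ}. For the local theory of quasilinear singular equations with diffusivity depending on $u$, see \cite{BHK}.

\subsection{Change of unknown and the notion of solution}

Put $G=\chi\circ\fa^{-1}$. Except in Theorem \ref{thm:deg}, we assume:
\begin{itemize}
\item[(A)] $\fa$ is Lipschitz with $0<c_-\le\fa'\le c_+$ a.e., and $G\in C^1(\R)$ has a bounded and Lipschitz derivative.
\end{itemize}
Since $G'=(\chi'/\fa')\circ\fa^{-1}$, this includes the hypotheses of \cite{FHSX}. It also includes $\chi=\pm\fa$, with no further smoothness of $\fa$. Our condition on the noise is:
\begin{itemize}
\item[(N)] $w(x)=w_0(x)+\int_0^xh$, where $w_0,h$ are measurable, $|w_0|\le W$ and $|h(x)|\le H(|x|)$. Here $H:[0,\infty)\to[1,\infty)$ is concave and nondecreasing, and $H(R)/R\to0$ as $R\to\infty$.
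\end{itemize}
Every locally bounded $h=o(|x|)$ has such a majorant. Condition (N) holds for every periodic $\xi$ with a locally bounded primitive. We shall see that it holds almost surely for white noise on $\R$.

At a fixed time, \eqref{eq:u} says that $z=\fa(\nabla u)$ satisfies $dz=-G(z)\,dw+\partial_tu\,dx$. This is an ordinary differential equation in $x$ driven by a single path, so the method of Doss \cite{Do} and Sussmann \cite{Su} applies to it. Define
$$
\partial_s\Psi(s,y)=-G(\Psi(s,y)),\quad\Psi(0,y)=y,\qquad P=\partial_y\Psi,\qquad B=\fa^{-1}\circ\Psi .
$$
The substitution $z=\Psi(w(x),y)$ turns \eqref{eq:u} into
\begin{equation}\label{eq:sys}
u_x=B(w,y),\qquad u_t=P(w,y)\,y_x ,
\end{equation}
where subscripts denote derivatives. No derivative of $w$ remains.

\begin{defn}\label{def}
A \emph{solution} in an open subset of $\R^2$ is a locally Lipschitz function $u$ such that \eqref{eq:sys} holds a.e.\ for some $y$ with $y_x\in L^\infty_{\rm loc}$ and $y_t\in L^2_{\rm loc}$. A \emph{solution of the Cauchy problem} is a solution in $(0,\infty)\times\R$ which is continuous up to $t=0$, equals $u_0$ there, and satisfies $|u|\le C_T(1+|x|)$ on each strip $[0,T]\times\R$.
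\end{defn}

For locally Lipschitz $w$, these are the usual strong solutions of \eqref{eq:u} with $u_t,u_{xx}\in L^\infty_{\rm loc}$ and $u_{xt}\in L^2_{\rm loc}$; see \eqref{eq:gauge}.

\subsection{Main results and structure of the paper}

\begin{thm}\label{thm:line}
Assume {\rm(A)} and {\rm(N)}, and let $u_0$ be Lipschitz on $\R$.

{\rm(i)} The Cauchy problem has exactly one solution $u$.

{\rm(ii)} Let $w_n$ satisfy {\rm(N)} with common $W$ and $H$, and let $w_n\to w$ in $L^1_{\rm loc}$. Let $u_{0,n}\to u_0$ locally uniformly, with bounded Lipschitz constants. Then the corresponding solutions $u_n$ converge to $u$ locally uniformly on $[0,\infty)\times\R$. If $w_n\to w$ locally uniformly, then also $\nabla u_n\to\nabla u$ locally uniformly on $(0,\infty)\times\R$.

{\rm(iii)} For two solutions with the same $w$, $u_0\le\tilde u_0$ implies $u\le\tilde u$, and $\nabla u_0\le\nabla\tilde u_0$ implies $\nabla u\le\nabla\tilde u$.
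\end{thm}

We call $w$ a \emph{periodic environment} if it is measurable and locally bounded, and $\sigma=w(x+1)-w(x)$ is constant. We write $[w]_\ka$ for its $\ka$-H\"older seminorm over distances at most $1$.

\begin{thm}\label{thm:torus}
Assume {\rm(A)}. Let $w,\tilde w$ be periodic environments. Let $u,\tilde u$ be the corresponding solutions with the same Lipschitz initial value, which satisfies $u_0(x+1)=u_0(x)+m$.

{\rm(i)} Put $\de(r)=\sup_x\osc_{[x,x+r]}(w-\tilde w)$. Then, for all $t>0$,
$$
\|u(t)-\tilde u(t)\|_\infty\le C(\sqrt t+t)\,\de(\sqrt t\wedge1).
$$
The constant depends only on {\rm(A)}, the Lipschitz constant of $u_0$, and the oscillations of $w,\tilde w$ on $[0,1]$.

{\rm(ii)} Let $1<\a<1+\ka<2$, $m=0$, and suppose $\|u_0\|_{C^\a},[w]_\ka,[\tilde w]_\ka\le L$. Then, for every $T<\infty$,
$$
\|u\|_{\mathcal L_T^\a}\le C,\qquad\|u-\tilde u\|_{\mathcal L_T^\a}\le C\,[w-\tilde w]_\ka^{1-\a/(1+\ka)},
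$$
where $C$ depends only on {\rm(A)}, $\a,\ka,L,T$.

{\rm(iii)} There is a solution $\bar u(x)+\la t$ with $\bar u(x+1)=\bar u(x)+m$, and it is unique up to an additive constant. For a suitable choice of that constant and some $c,C>0$,
$$
\|u(t)-\bar u-\la t\|_\infty+\|\nabla u(t)-\nabla\bar u\|_\infty\le Ce^{-ct},\qquad t\ge1 .
$$
If $[w]_\ka<\infty$, the convergence is also exponential in $C^\a$ for every $\a<1+\ka$.
\end{thm}

Let $\psi$ be integrable with compact support and $\int\psi=1$, and put $\psi^\e=\e^{-1}\psi(\cdot/\e)$. We denote by $u^\e$ the solution with the smeared noise $\psi^\e*\xi$.

\begin{cor}\label{cor:white}
Assume {\rm(A)}, and let $\xi$ be the spatial white noise on $\R$ or on $\T$. Almost surely, the following hold as $\e\downarrow0$, for all $\psi$ and all Lipschitz $u_0$.

{\rm(i)} On $\R$, $u^\e\to u$ locally uniformly on $[0,\infty)\times\R$, and $\nabla u^\e\to\nabla u$ locally uniformly on $(0,\infty)\times\R$.

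{\rm(ii)} On $\T$, $\|u^\e(t)-u(t)\|_\infty\le C(\sqrt t+t)\sqrt{\e\log(1/\e)}$ for all $t$, with a random $C$ independent of $t$ and $\e$. If $u_0\in C^\a$ with $\a\in(1,\frac32)$, then $\|u^\e-u\|_{\mathcal L_T^\a}\to0$ for every $T<\infty$.
\end{cor}

In particular, the paracontrolled solution of \cite{FHSX} never explodes; see Remark \ref{rem:para}.

On the torus, global convergence needs less than (A). For $u\in C^1(\T)$, $J\in C(\T)$ and $z=\fa(u')$, write $\mathcal A_wu=J$ if, for every $x$,
\begin{equation}\label{eq:A}
z(x')=\Psi\big(w(x')-w(x),z(x)\big)+J(x)(x'-x)+o(|x'-x|)\quad\text{as }x'\to x .
\end{equation}
For $w\in C^1$ this means $J=z'+G(z)w'$, which is the right hand side of \eqref{eq:u}.

\begin{thm}\label{thm:deg}
Let $\fa$ be any increasing homeomorphism of $\R$, let $G$ be Lipschitz, and let $w$ be a continuous periodic environment. Then $\mathcal A_w$ generates a contraction semigroup $S_t^w$ on $C(\T)$. If continuous periodic environments $w_n$ converge to $w$ uniformly on $[0,1]$, then $S_t^{w_n}u_0\to S_t^wu_0$ uniformly on $[0,T]\times\T$, for all $u_0\in C(\T)$ and $T<\infty$. Under {\rm(A)} and for Lipschitz $u_0$, $S^w_tu_0$ is the solution given by Theorem \ref{thm:line}.
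\end{thm}

\begin{rem}
{\rm Both parts of (N) are close to optimal, already for $\fa(v)=\chi(v)=v$.

(i) Take $h=|x|^\theta\operatorname{sgn}x$ with $\theta>1$, and $u_0=|x|$. By Feller's test, the diffusion with generator $\Delta+h\nabla$ started at $0$ explodes before some time $t$ with a probability $p>0$. If $h$ is cut off outside $[-n,n]$, the modulus of the resulting diffusion is a submartingale. Hence $u_n(t,0)\ge np\to\infty$.

(ii) The class $w\in L^\infty$ is invariant under the scaling of \eqref{eq:u}. For the BMO function $w=\log|\sin\pi x|$, the stationary densities $e^{-w^\e}/\int_\T e^{-w^\e}$ of its mollifications concentrate to a Dirac mass.

We do not settle the borderline growth $|h|\asymp|x|$, nor the case of merely Lipschitz $G$ on $\R$.}
\end{rem}

Section \ref{sec:red} linearizes \eqref{eq:sys} and gives two linear estimates. Section \ref{sec:line} proves Theorem \ref{thm:line} from an interior estimate, whose proof occupies Section \ref{sec:int}. The ellipticity of \eqref{eq:sys} is not uniform on $\R$, so we work on small cylinders and renormalize $w$ by a different constant on each. Theorem \ref{thm:torus} and Corollary \ref{cor:white} are proved in Section \ref{sec:torus}, and Theorem \ref{thm:deg} in Section \ref{sec:deg}.

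\section{Reduction to linear parabolic equations}\label{sec:red}

\subsection{Notation and invariances}

We write $Q_r(t,x)=[t-r^2,t]\times[x-r,x+r]$ and $Q_r=Q_r(0,0)$. A solution in a closed set means a solution in a neighborhood of it. We call $J=u_t$ the flux, and bounds on $J$ are understood a.e. The function $y$ is Lipschitz in $x$ with $y_t\in L^2$, locally, so it has a continuous version. We use that version and set $v=B(w,y)$. The constants of (A) are $c_\pm$, $|\fa(0)|$, $|G(0)|$, $\|G'\|_\infty$ and the Lipschitz constant of $G'$. Constants in $\lesssim$ may always depend on them.

We have $P(s,y)=\exp\{-\int_0^sG'(\Psi(s',y))ds'\}$. Hence for each $W$ there is $K$ such that, for $|s|\le W$ and all $y$,
\begin{equation}\label{eq:K}
K^{-1}\le P,\ \partial_yB\le K,\qquad|\partial_yP^{-1}|+|\partial_sP^{-1}|\le K,\qquad|B|+|\partial_sB|\le K(1+|y|).
\end{equation}
Here $P^{-1}=1/P$, and $\partial_yB$ is a Borel version of the a.e.\ derivative.

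The flow property gives $P(s,\Psi(s',y))P(s',y)=P(s+s',y)$ and $P(s,y)G(y)=G(\Psi(s,y))$. Consequently, if $w=w_0+\theta$ with $\theta$ locally Lipschitz and $y=\Psi(-\theta,Y)$, then
\begin{equation}\label{eq:gauge}
B(w,y)=B(w_0,Y),\qquad P(w,y)y_x=P(w_0,Y)Y_x+G(\Psi(w_0,Y))\,\theta' .
\end{equation}
The case $w_0=0$ identifies \eqref{eq:sys} with \eqref{eq:u} for locally Lipschitz $w$. The case of constant $\theta$ shows that adding a constant to $w$ changes $y$, but not the solutions $u$.

To \emph{rescale by $r$} at $(t_0,x_0)$ means to replace $u$ and $w$ by
$$
r^{-1}u(t_0+r^2t,x_0+rx)\qquad\text{and}\qquad w(x_0+rx)-\text{const}.
$$
Unless stated otherwise, the constant is $w(x_0)$. Rescaling preserves solutions and the coefficients $\fa,\chi$, and multiplies the flux by $r$. Under (N), concavity gives $H(4R)\le4H(R)$. So for $R\ge1$, $r\le1/H(R)$ and $|x_0|\le2R$, the rescaled $w$ is bounded by $2W+8$ on $[-2,2]$.

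\subsection{Basic estimates for linear equations}

Consider continuous weak solutions $q\in H^1$, on a rectangle, of
\begin{equation}\label{eq:L}
\om\,q_t=(Aq_x+f_1)_x+Fq_x+f_0,\qquad K^{-1}\le\om,A\le K,\quad|f_0|,|f_1|\le\de .
\end{equation}
We allow two cases:
\begin{itemize}
\item[(a)] $\om=\om_0(x,q)$ for a Borel function $\om_0$ with values in $[K^{-1},K]$, and $F=f_0=f_1=0$. We put $V=0$.
\item[(b)] $\om=\om(t,x)$ with $\om_t\in L^2$, and $F$ is bounded. We put $V=F^2+|\om_t|$.
\end{itemize}
Both classes are preserved by affine changes of $q$. Parabolic scaling by $r$ multiplies $\|V\|_{L^2}$ by $r^{1/2}$.

Let $f=(q-k)_+$. Let $\zeta$ be a Lipschitz cutoff with values in $[0,1]$ which vanishes on the lateral boundary, and suppose $f\zeta=0$ at the initial time. Multiplying \eqref{eq:L} by $f\zeta^2$ and using Young's inequality gives
\begin{equation}\label{eq:en}
\sup_t\int f^2\zeta^2+\iint f_x^2\zeta^2\lesssim\iint f^2\big(\zeta_x^2+\zeta|\zeta_t|+(1+V)\zeta^2\big)+\de^2|\{f\zeta>0\}|,
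\end{equation}
with a constant depending only on $K$. Indeed, in case (b), $\om q_tf=\frac12(\om f^2)_t-\frac12\om_tf^2$. In case (a), $\om q_tf$ is the time derivative of $\int_k^q\om_0(x,s)(s-k)_+ds$, which is comparable to $f^2$.

The next two lemmas use the classical methods of De Giorgi and Moser; see \cite{LSU,Mo}. We give the proofs because of the weight $\om$. In both lemmas we assume $\|V\|_{L^2}\le K$, and the constants depend on $K$.

\begin{lem}\label{lem:sup}
{\rm(i)} If \eqref{eq:L} holds in $Q_{r'}$ and $0<r<r'\le1$, then
$$\sup_{Q_r}(q-k)_+\le C_{r,r'}\big(\|(q-k)_+\|_{L^4(Q_{r'})}+\de\big).$$
{\rm(ii)} There is $\tau\in(0,1]$ with the following property. If \eqref{eq:L} holds in $[0,t]\times[-1,1]$ with $t\le\tau$, and $q(0,\cdot)\le k$, then
$$q(t,0)\le k+\tfrac14\sup(q-k)_++C\de .$$
\end{lem}

\begin{proof}
In (i), take cylinders $\mathcal R_n$ decreasing from $Q_{r'}$ to $Q_r$. In (ii), take $\mathcal R_n=[0,t]\times\{|x|\le\frac12+2^{-n-1}\}$ and cutoffs independent of time. For $\Lambda>\de$, set
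$$
k_n=k+\Lambda(1-2^{-n}),\qquad a_n=\|(q-k_n)_+\|_{L^4(\mathcal R_n)},\qquad E_n=\{q>k_{n+1}\}\cap\mathcal R_n .
$$
Then $|E_n|\le(2^{n+1}a_n/\Lambda)^4$. Apply \eqref{eq:en} at level $k_{n+1}$, with a cutoff between $\mathcal R_{n+1}$ and $\mathcal R_n$. Its right hand side is $\lesssim4^na_n^2+\de^2|E_n|^{1/2}\lesssim4^na_n^2$. For $g$ vanishing on the lateral boundary, $\|g\|_{L^6}^2\lesssim\sup_t\int g^2+\iint g_x^2$. Thus H\"older's inequality gives
$$
a_{n+1}\lesssim2^na_n|E_n|^{1/12}\lesssim4^na_n(a_n/\Lambda)^{1/3}.
$$
Hence $a_n\to0$ whenever $\Lambda>C(a_0+\de)$, which proves (i). In (ii), $a_0\le(2\tau)^{1/4}\sup(q-k)_+$, and we take $\tau$ small.
\end{proof}

\begin{lem}\label{lem:osc}
There is $\vartheta<1$ such that $\osc_{Q_{1/4}}q\le\vartheta\osc_{Q_1}q$ whenever \eqref{eq:L} holds in $Q_1$ with $\de=0$.
\end{lem}

\begin{proof}
Normalize $0\le q\le1$. Replacing $q$ by $1-q$ if necessary, we may assume that $E=\{t\in[-1,-\frac14]:q(t,0)\ge\frac12\}$ has measure at least $\frac38$. For small $\e>0$, put
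$$
\ell=\log\frac{1+\e}{q+\e},\qquad\zeta=1-|x|,\qquad D(t)=\int\zeta^2\ell_x^2\,dx,\qquad M(t)=\int\zeta^2\Gamma\,dx .
$$
Here $\Gamma=\int_q^1\om_0(x,s)(s+\e)^{-1}ds$ in case (a), and $\Gamma=\om\ell$ in case (b). In both cases $\ell/K\le\Gamma\le K\ell$. Testing \eqref{eq:L} with $-\zeta^2/(q+\e)$ yields
$$
M'\le-\frac D{2K}+C+C\big(1+\sup_x\zeta\ell\big)\int V\,dx .
$$
Since $\zeta$ decreases in $|x|$, we have $\zeta(x)|\ell(t,x)-\ell(t,0)|\le D^{1/2}$. It follows that
$$
\sup_x\zeta\ell\lesssim M+D^{1/2},\qquad M\lesssim\ell(t,0)+D^{1/2}.
$$
Therefore $M'\le-D/(4K)+\gamma(1+M)$, where $\gamma(t)=C(1+\int V^2dx)$ has a bounded integral.

The function $n=(1+M)\exp(-\int_{-1}^t\gamma)$ thus satisfies $n'\le-c_1D$. On $E$ we have $\ell(t,0)\le\log2$, so $n\le C_1(1+D^{1/2})$ there. If $n(-\frac14)\ge2C_1$, then $D\ge n^2/(4C_1^2)$ on $E$, and so $(1/n)'\ge c_2>0$ on $E$. Since $1/n$ is nondecreasing, $n(-\frac14)\le8/(3c_2)$. In either case $M\lesssim1$ on $[-\frac14,0]$, uniformly in $\e$.

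Hence $|\{q<\e\}\cap Q_{1/2}|\lesssim|\log2\e|^{-1}$. Lemma \ref{lem:sup}(i), applied to $-q$, gives
$$
\sup_{Q_{1/4}}(\e-q)_+\le C\e|\log2\e|^{-1/4}.
$$
For a fixed small $\e$ this is at most $\e/2$, so that $q\ge\e/2$ on $Q_{1/4}$.
\end{proof}

\subsection{Linearization and barriers}

Let $|w|,|\tilde w|\le W$, and let $u,\tilde u$ be corresponding solutions. From $u_{xt}=u_{tx}$ we get
\begin{equation}\label{eq:y}
\partial_yB(w,y)\,y_t=J_x=\big(P(w,y)y_x\big)_x .
\end{equation}
Thus $y$ solves \eqref{eq:L} in case (a), and $|J_x|$ is comparable to $|y_t|$.

Put $d=u-\tilde u$, $\om=1/P(w,y)$ and $\tilde\om=1/P(\tilde w,\tilde y)$. By \eqref{eq:sys} and \eqref{eq:K},
$$
d_x=b\,(y-\tilde y)+e,\qquad\om d_t=(y-\tilde y)_x-(\om-\tilde\om)\tilde J,
$$
where
$$
K^{-1}\le b\le K,\qquad|e|\le K(1+|\tilde y|)|w-\tilde w|,\qquad|\om-\tilde\om|\le K(|y-\tilde y|+|w-\tilde w|).
$$
Eliminating $y-\tilde y$, we see that $d$ solves \eqref{eq:L} in case (b), with $A=1/b$ and
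\begin{equation}\label{eq:lin}
V\lesssim\tilde J^2+|y_t|,\qquad|f_0|+|f_1|\lesssim(1+|\tilde J|)(1+|\tilde y|)\,|w-\tilde w| .
\end{equation}
When everything is smooth, we may also differentiate $y_x=\om J$ in $t$. This shows that $J$ itself solves \eqref{eq:L} in case (b), with $A=1/\partial_yB$, $V\lesssim J^2+|y_t|$ and $\de=0$.

\begin{lem}\label{lem:bar}
Let $u$ be continuous on a compact rectangle and a solution in its interior. Let $U,Y$ be Lipschitz on the rectangle, with $U_x=B(w,Y)$ and $U_t\ge P(w,Y)Y_x$. If $u<U$ on the parabolic boundary, then $u\le U$. The same holds with all inequalities reversed.
\end{lem}

\begin{proof}
Put $d=u-U$ and $\hat\om=1/P(w,Y)$. Then $d_x=b(y-Y)$ and
$$
\hat\om d_t\le(y-Y)_x+K|J||y-Y| .
$$
The function $d_+$ vanishes near the parabolic boundary. Up to any time before the final one, $J$ and $\hat\om_t$ are therefore bounded on its support. Multiplying by $d_+$ gives $\frac d{dt}\int\hat\om d_+^2\le C\int\hat\om d_+^2$, and so $d_+=0$.
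\end{proof}

\section{Solving the equation on the line}\label{sec:line}

\subsection{Formulation of the estimates and proof of Theorem \ref{thm:line}}

The functions $\int_0^xB(w,k)$, $k\in\R$, are stationary solutions. Our interior estimate measures a solution against them. It is proved in Section \ref{sec:int}, using only Section \ref{sec:red}.

\begin{prop}\label{prop:int}
Let $|w|\le W$ on $[-1,1]$, and let $u$ be a solution in $Q_1$. Suppose that, for some $k\in\R$,
$$
\mu:=\osc_{Q_1}\Big(u-\int_0^xB(w,k)\Big)\le M .
$$
Then
$$
\sup_{Q_{1/2}}\big(|y-k|+|J|\big)\le C\mu,\qquad\|y_t\|_{L^2(Q_{1/2})}\le C,
$$
where $C$ depends only on {\rm(A)}, $W$ and $M$.
\end{prop}

If $|J|\le N$ in $Q_1$, then $|y_x|\le KN$. Hence
\begin{equation}\label{eq:Jmu}
\mu\lesssim N\quad\text{for }k=y(0,0).
\end{equation}
So a bound on the flux gives, in the interior, a bound on $\|V\|_{L^2}$ in \eqref{eq:lin}.

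Call the data \emph{smooth} if $\fa',G',\xi,u_0'$ belong to $C_b^\infty(\R)$. For such data, \eqref{eq:v} has a global classical solution $v$ with $v(0)=u_0'$, and $v,v_x,v_{xx}$ are bounded on each strip \cite[Chapter V, Theorem 8.1]{LSU}. Put $J=\fa(v)_x+\chi(v)\xi$ and $u=u_0+\int_0^tJ$. Then $u$ is a smooth solution of the Cauchy problem, and its flux is bounded on each strip.

In Propositions \ref{prop:flux} and \ref{prop:uniq} we assume $H(R)\to\infty$. This is no restriction, since we may add $\sqrt R$ to $H$.

\begin{prop}\label{prop:flux}
For smooth data, the above solution satisfies
\begin{equation}\label{eq:flux}
|J(t,x)|\le C_T\big(t^{-1/2}+H(|x|)\big),\qquad0<t\le T,
\end{equation}
where $C_T$ depends only on {\rm(A)}, $W$, $H$, $T$ and the Lipschitz constant of $u_0$.
\end{prop}

\begin{prop}\label{prop:uniq}
If the Cauchy problem with Lipschitz $u_0$ has a solution satisfying \eqref{eq:flux} for every $T$, then it has no other solution.
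\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:line}]
We begin with a compactness statement. Consider data $(\fa_n,G_n,w_n,u_{0,n})$ which satisfy (A), (N) and the Lipschitz bound uniformly. Suppose that $\fa_n,G_n,G_n',u_{0,n}$ converge locally uniformly and that $w_n\to w$ in $L^1_{\rm loc}$. Let $u_n$ be solutions satisfying \eqref{eq:flux} uniformly.

Then $u_n$ is locally bounded and $|u_n-u_{0,n}|\le C_T(2\sqrt t+tH(|x|))$. By Proposition \ref{prop:int} with $k=0$, the functions $y_n$, $J_n$ and $\partial_xy_n$ are locally bounded for $t>0$, and $\partial_ty_n$ is locally bounded in $L^2$. Along a subsequence, therefore, $u_n\to u$ locally uniformly for $t\ge0$, $y_n\to y$ locally uniformly for $t>0$, and $\partial_xy_n\to y_x$ weakly. Moreover $B_n(w_n,y_n)\to B(w,y)$ and $P_n(w_n,y_n)\to P(w,y)$ in $L^2_{\rm loc}$. Thus $u$ solves the limiting Cauchy problem and satisfies \eqref{eq:flux}. By Proposition \ref{prop:uniq} it is the only solution, and the whole sequence converges.

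For (i), mollify $\fa$, $G$, $u_0$, $w_01_{[-n,n]}$ and $h1_{[-n,n]}$. This gives smooth data with uniform constants, after multiplying $H$ by a constant. Proposition \ref{prop:flux} and the compactness statement give (i), and also \eqref{eq:flux} for general data. The same statement now gives (ii), since $\nabla u_n=B(w_n,y_n)$. For smooth data, (iii) is the classical maximum principle, applied to $u-\tilde u$ and to $v-\tilde v$. It passes to the limit.
\end{proof}

\subsection{Initial layer and propagation}

\begin{lem}\label{lem:layer}
Let $1\le\a<2$, and let $u$ be any solution of the Cauchy problem. Suppose that $y_0=\Psi(-w_0,\fa(u_0'))$ satisfies
$$
|y_0|\le L,\qquad|y_0(x)-y_0(x')|\le L|x-x'|^{\a-1}.
$$
If $0<t\le1$ and $H(|x|)\le Lt^{\a/2-1}$, then at $(t,x)$
$$
|u-u_0|\le Nt^{\a/2},\qquad|v-u_0'|\le Nt^{(\a-1)/2},\qquad|J|\le Nt^{\a/2-1}.
$$
Here $N\ge1$ depends only on {\rm(A)}, $W$, $H(1)$, $L$ and $\a$.
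\end{lem}

\begin{proof}
Let $0<r\le1$, put $\Lambda=r^{\a-2}\in[1,r^{-1}]$, and suppose $H(|x_0|)\lesssim\Lambda$. Write $s=x-x_0$ and $k=y_0(x_0)$. For $0\le t\le r^2$ define
$$
Y=k+\Lambda e^{\nu t/r^2}s,\qquad U=u_0(x_0)+\int_{x_0}^xB(w_0,Y)\,dx'+C_1\Lambda(r^2+t).
$$
By \eqref{eq:K},
$$
U_t\ge\frac{\nu\Lambda}{2K}e^{\nu t/r^2}\frac{s^2}{r^2}+C_1\Lambda,\qquad
U(0,x)-u_0(x)\ge\frac{\Lambda s^2}{2K}-KL|s|^\a+C_1r^\a .
$$
Concavity of $H$ gives $|h(x)|\lesssim\Lambda+|s|$. Hence
$$
P(w_0,Y)Y_x+G(\Psi(w_0,Y))h\lesssim\Lambda e^{\nu t/r^2}+(\Lambda+|s|)\big(1+\Lambda e^{\nu t/r^2}|s|\big)\lesssim\Lambda e^{\nu t/r^2}\Big(1+\frac{s^2}{r^2}\Big),
$$
with constants independent of $\nu$ and $C_1$. Choose first $\nu$ and then $C_1$ large. Then $U_t$ dominates this expression and $U(0,\cdot)>u_0$. Moreover $U>u$ for large $|x|$, because $U$ grows quadratically. In view of \eqref{eq:gauge}, Lemma \ref{lem:bar} gives $u\le U$. Together with the symmetric lower barrier, this shows
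\begin{equation}\label{eq:u-u0}
|u(t,x_0)-u_0(x_0)|\lesssim r^\a,\qquad t\le r^2 .
\end{equation}

The bound \eqref{eq:u-u0} holds equally at all points of $I=[x_0-r,x_0+r]$. Normalize $w$ as $w_0+\int_{x_0}^xh$. On $I$ we have $|w-w_0|\lesssim r^{\a-1}$, and hence $|u_0'-B(w,k)|\lesssim r^{\a-1}$. After rescaling by $r/2$ at $(r^2,x_0)$ with this normalization, Proposition \ref{prop:int} applies with $\mu\lesssim r^{\a-1}$. It gives the remaining two bounds.
\end{proof}

For Lipschitz $u_0$, the lemma applies with $\a=1$. For $R\ge1$ and $r=1/H(R)$, it gives
\begin{equation}\label{eq:layer}
|u-u_0|\le N\sqrt t,\quad|J|\le N/\sqrt t\qquad\text{on }(0,r^2]\times[-4R,4R].
\end{equation}

The next lemma is where the sublinear growth of $H$ is used.

\begin{lem}\label{lem:iter}
Given $T,\tau>0$, there is $R_0=R_0(T,\tau,H)\ge1$ such that the following holds for $R\ge R_0$ and $r=1/H(R)$. Let $q\ge0$ be bounded on $[r^2,T]\times[-2R,2R]$, with $q(r^2,\cdot)=0$. Suppose that
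\begin{equation}\label{eq:step}
q(t,x)\le\sup_Iq(s,\cdot)+\tfrac14\sup_{[r^2,t]\times I}q
\end{equation}
whenever $r^2\le s\le t\le T\wedge(s+\tau r^2)$ and $I=[x-2r,x+2r]\subset[-2R,2R]$. Then $q\le2^{-R/4}\sup q$ on $[r^2,T]\times[-R,R]$.
\end{lem}

\begin{proof}
Let $S_{n,j}$ be the supremum of $q$ over $t\le r^2+n\tau r^2$ and $|x|\le2R-2jr$. Then $S_{0,j}=0$ and $S_{n,j+1}\le S_{n-1,j}+\frac14S_{n,j}$. By induction, $S_{n,j}\le4^n2^{-j}\sup q$. Take $n=\lceil T/(\tau r^2)\rceil$ and $j=\lfloor R/(2r)\rfloor$. Then
$$
j-2n\ge H(R)\big(R/2-2TH(R)/\tau\big)-3,
$$
which exceeds $R/4$ for large $R$.
\end{proof}

\subsection{Proof of Propositions \ref{prop:flux} and \ref{prop:uniq}}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
With $r=1/H(R)$ and $N$ as in \eqref{eq:layer}, consider the assertion
\begin{equation*}
|J|\le2N/r\quad\text{on }[r^2/4,T]\times[-R,R].\tag{$*_R$}
\end{equation*}
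It holds for all sufficiently large $R$, because $J$ is bounded on the strip and $H\to\infty$. We show that $(*_{3R})$ implies $(*_R)$ for $R\ge R_0$, where $R_0$ depends only on the quantities listed in the proposition. Then $(*_R)$ holds for all $R\ge R_0$. Together with \eqref{eq:layer}, and with $R=R_0\vee|x|$, this gives \eqref{eq:flux}.

Assume $(*_{3R})$. Since $H(R)\le H(3R)\le3H(R)$, we have $|J|\le6N/r$ on $[r^2/4,T]\times[-3R,3R]$. Let $s,t,x,I$ be as in Lemma \ref{lem:iter}, with $\tau\le1$, and rescale by $r$ at $(s,x)$. The rescaled flux is bounded by $6N$.

Apply \eqref{eq:Jmu} and Proposition \ref{prop:int} on a bounded number of cylinders of radius $\frac12$. They show that $J$ solves \eqref{eq:L} on the rescaled rectangle $[s,t]\times[x-r,x+r]$, with $\de=0$ and with constants depending only on (A), $W$ and $N$. Take the corresponding $\tau$ from Lemma \ref{lem:sup}(ii), and put $q=(|J|-N/r)_+$. That lemma, applied to $\pm J$ at the level $N/r+\sup_Iq(s,\cdot)$, gives \eqref{eq:step}.

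By \eqref{eq:layer}, $q(r^2,\cdot)=0$. So Lemma \ref{lem:iter} gives $q\le2^{-R/4}\,6N/r\le N/r$ on $[r^2,T]\times[-R,R]$, provided $R_0$ is large. For $r^2/4\le t\le r^2$, the bound in $(*_R)$ is part of \eqref{eq:layer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
Let $\tilde u$ satisfy \eqref{eq:flux}, let $u$ be any solution with the same initial value, and put $d=u-\tilde u$. Fix $T$, take $R$ large, and let $r=1/H(R)$. By \eqref{eq:layer} and \eqref{eq:flux},
$$
|d|\le2Nr\ \text{ on }[0,r^2]\times[-4R,4R],\qquad|\tilde J|\le N'/r\ \text{ on }[r^2/4,T]\times[-3R,3R],
$$
with $N'$ independent of $R$. We verify \eqref{eq:step} for $q=(|d|-2Nr)_+$, with $\tau$ independent of $R$. Put $M=r^{-1}\sup_{[r^2,t]\times I}|d|$, and rescale by $r$ so that $(s,x)$ becomes $(0,0)$. We keep the same letters. Now $t\le\tau$, $|\tilde J|\le N'$ and $q=(|d|-2N)_+$.

\emph{Case 1: $M\le4N$.} Then $|d|\le4N$ on $[-1,t]\times[-2,2]$. By \eqref{eq:Jmu} for $\tilde u$, the quantity $\mu$ for $u$ is bounded on every cylinder of radius $\frac12$ with its top center in $[0,t]\times[-1,1]$. Proposition \ref{prop:int} therefore bounds $y_t$ in $L^2([0,t]\times[-1,1])$. By \eqref{eq:lin}, Lemma \ref{lem:sup}(ii) applies to $\pm d$ with $\de=0$, and gives \eqref{eq:step}.

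\emph{Case 2: $M>4N$.} Put $k=\tilde y(0,0)$ and $M_0=\sup_{|x|\le1}|d(0,x)|$. For $\e>0$ define
$$
U(t',x)=\tilde u(0,0)+M_0+\e+\int_0^xB(w,k+\Lambda Mx')\,dx'+K\Lambda Mt' .
$$
This function satisfies the differential inequality of Lemma \ref{lem:bar}. We have $|\tilde y(0,x)-k|\le KN'|x|$ and $M\ge1$. So we can choose $\Lambda=\Lambda(K,N')$ such that
$$
U(t',x)-\tilde u(0,x)\ge M_0+\e+(M+N')x^2 .
$$
Then $u<U$ on the parabolic boundary of $[0,t]\times[-1,1]$. By Lemma \ref{lem:bar} and its reversed version,
$$
|d(t,0)|\le M_0+(K\Lambda+N')M\tau .
$$
In the present case $M\le2(M-2N)$, and $M-2N$ is the last supremum in \eqref{eq:step}. So \eqref{eq:step} holds for small $\tau$.

Return to the original variables. Both solutions grow at most linearly, so Lemma \ref{lem:iter} gives
$$
|d|\le2N/H(R)+CR\,2^{-R/4}\quad\text{on }[0,T]\times[-R,R].
$$
Letting $R\to\infty$, we obtain $d=0$.
\end{proof}

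\section{Proof of Proposition \ref{prop:int}}\label{sec:int}

Let $\zeta$ be a smooth cutoff which equals $1$ on $Q_{7/8}$ and vanishes near the parabolic boundary of $Q_1$.

\emph{Step 1: the bound on $y$.} Put $f=y-k$ and $X=\iint f^4\zeta^4$. Testing \eqref{eq:y} with $f^3\zeta^6$, as in the derivation of \eqref{eq:en}, gives $\iint f^2f_x^2\zeta^6\lesssim X$. Let $e$ be $u-\int_0^xB(w,k)$ minus its value at the origin. Then $|e|\le\mu$ and $e_x=bf$ with $b\ge K^{-1}$. Integrating by parts, we obtain
$$
X\lesssim\iint f^3e_x\zeta^4\lesssim\mu\iint\big(f^2|f_x|\zeta^4+|f|^3\zeta^3\big)\lesssim\mu X^{3/4}.
$$
Thus $X^{1/4}\lesssim\mu$. Lemma \ref{lem:sup}(i) gives $|y-k|\lesssim\mu$ on $Q_{3/4}$.

\emph{Step 2: the flux, when $y$ has small oscillation.} We claim that there is $\eta_0>0$, depending only on $K$, such that
\begin{equation}\label{eq:small}
\eta:=\osc_{Q_1}y\le\eta_0\quad\Longrightarrow\quad\sup_{Q_{1/2}}|J|\lesssim\eta,\quad\|y_t\|_{L^2(Q_{1/2})}\lesssim1 .
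\end{equation}
Now put $X=\iint J^4\zeta^4$ and $Z=\iint y_t^2\zeta^4$. Both are finite by Definition \ref{def}. By \eqref{eq:lin}, the difference quotient $d^s=(u(t)-u(t-s))/s$ solves \eqref{eq:L} with $\de=0$ and $V\lesssim J(t-s,x)^2+|y_t|$. Apply \eqref{eq:en} to $\pm d^s$ with $k=0$ and the cutoff $\zeta^2$, and let $s\downarrow0$. Since $d^s_x\to J_x$ in $L^2$ and $|J_x|$ is comparable to $|y_t|$, we get
$$
Z\lesssim\iint J^2\big(\zeta^2+(J^2+|y_t|)\zeta^4\big)\lesssim X^{1/2}+X+X^{1/2}Z^{1/2}.
$$
Hence $Z\lesssim X^{1/2}+X$.

On the other hand, $y_x=J/P$ gives $J^4\le KJ^3y_x$. This allows an integration by parts in which $P$ is not differentiated:
\begin{align*}
X&\le K\iint J^3y_x\zeta^4=-K\iint\big(y-y(0,0)\big)\big(3J^2J_x\zeta^4+4J^3\zeta^3\zeta_x\big)\\
&\lesssim\eta\big(X^{1/2}Z^{1/2}+X^{3/4}\big)\lesssim\eta\big(X+X^{3/4}\big).
\end{align*}
If $\eta_0$ is small, it follows that $X^{1/4}\lesssim\eta$ and $Z\lesssim1$. So, for small $s$, the function $V$ associated with $d^s$ is bounded in $L^2(Q_{3/4})$, and $\|d^s\|_{L^4(Q_{3/4})}\lesssim\eta$. Lemma \ref{lem:sup}(i) gives $|d^s|\lesssim\eta$ on $Q_{1/2}$. Letting $s\downarrow0$ proves \eqref{eq:small}.

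\emph{Step 3: conclusion.} Let $(t,x)\in Q_{1/2}$ and $r=4^{-n-1}$. By Step 1 and Lemma \ref{lem:osc} applied to \eqref{eq:y}, we have $\osc_{Q_r(t,x)}y\le C\vartheta^n\mu$. Choose $n$ so that $C\vartheta^nM\le\eta_0$. Rescale by $r$ at $(t,x)$, subtracting no constant from $w$, and apply \eqref{eq:small}. The set $Q_{1/2}$ is covered by finitely many cylinders $Q_{r/2}(t,x)$, whose number depends only on $n$. This completes the proof.\qed

\section{Periodic environments and white noise}\label{sec:torus}

A periodic environment, normalized by $w(0)=0$, satisfies (N) with $h=\sigma$, $w_0=w-\sigma x$ and $H\equiv1+|\sigma|$. By uniqueness, $u(t,x+1)=u(t,x)+m$. In particular, $u(t)$ is Lipschitz for every $t$. Adding a constant to a solution gives a solution. So Theorem \ref{thm:line}(iii) shows that, for the difference $d$ of two such solutions with the same $w$ and $m$,
\begin{equation}\label{eq:mono}
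\max d(t)\text{ is nonincreasing and }\min d(t)\text{ is nondecreasing}.
\end{equation}

Take $\a=1$, or take $\a$ as in Theorem \ref{thm:torus}(ii) under its hypotheses. We claim that, with $r=\sqrt t\wedge1$,
\begin{equation}\label{eq:per}
|J|\lesssim r^{\a-2},\qquad|v-u_0'|\lesssim r^{\a-1},\qquad|v|\lesssim1\qquad\text{for all }t>0 .
\end{equation}
For $t\le1$ this is Lemma \ref{lem:layer}. For $t\ge1$, the bound on $J$ follows from \eqref{eq:mono} applied to $u(\cdot+s)-u$. Then $y_x$ is bounded on $[0,1]$, and $\int_0^1B(w,y)\,dx=m$ bounds $y$, and hence $v$.

\subsection{Proof of Theorem \ref{thm:torus}}

(i) Let $d=u-\tilde u$, $s>0$ and $r=\frac12(\sqrt s\wedge1)$. Rescale both solutions by $r$ at $(s,x)$. After rescaling, $|w-\tilde w|\le\de(r)$ on $[-1,1]$, and $J,\tilde J,\tilde y$ are bounded by \eqref{eq:per}. By \eqref{eq:Jmu}, Proposition \ref{prop:int} and \eqref{eq:lin}, Lemma \ref{lem:sup}(ii) applies to $\pm d$, with $\de\lesssim\de(r)$.

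In the original variables, let $D$ be the supremum of $\|d(t)\|_\infty$ over $s\le t\le s+\tau r^2$. Since $x$ is arbitrary, we obtain
$$
D-\|d(s)\|_\infty\le\tfrac14\big(D-\|d(s)\|_\infty\big)+Cr\de(r).
$$
Hence $D\le\|d(s)\|_\infty+Cr\de(r)$. Iterate along $s_{j+1}=s_j+\tau r_j^2$, where $r_j=\frac12(\sqrt{s_j}\wedge1)$. This sequence is geometric until it reaches $1$, and arithmetic afterwards. So $\sum_{s_j\le t}r_j\lesssim\sqrt t+t$. Letting $s_0\downarrow0$ proves (i).

(ii) Let $0<t\le T$, $r=\sqrt t\wedge1$, $\de=[w-\tilde w]_\ka$ and $\theta=1-\a/(1+\ka)$. By \eqref{eq:K} and \eqref{eq:per}, for $|x-x'|\le r$,
\begin{equation}\label{eq:hol}
|v(t,x)-v(t,x')|\lesssim|x-x'|^\ka+r^{\a-2}|x-x'|\lesssim r^{\a-1-\ka}|x-x'|^\ka .
\end{equation}
This is $\lesssim|x-x'|^{\a-1}$. For $|x-x'|\ge r$, the last bound follows from $|v-u_0'|\lesssim r^{\a-1}$. Together with the bound on $J$, this gives $\|u\|_{\mathcal L_T^\a}\lesssim1$.

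By (i), $\|d(t)\|_\infty\lesssim\de r^{1+\ka}\le\de r^\a$. Consider $x\mapsto r^{-\a}d(t,x_0+rx)$ on $[0,1]$. It is $O(\de)$, and by \eqref{eq:hol} it is bounded in $C^{1+\ka}$. By interpolation, its $C^\a$-norm is $O(\de^\theta)$. Thus $|d_x|\lesssim\de^\theta r^{\a-1}$, and the $(\a-1)$-H\"older seminorm of $d_x$ over distances at most $r$ is $O(\de^\theta)$. These two bounds give $\|d(t)\|_{C^\a}\lesssim\de^\theta$. Finally, for $s<t$,
$$
\|d(t)-d(s)\|_\infty\lesssim\min\big\{\de r^\a,(t-s)r^{\a-2}\big\}\le\de^{1-\a/2}(t-s)^{\a/2},
$$
and $1-\a/2\ge\theta$.

(iii) Let $d$ be the difference of two solutions with the same $w$ and $m$, and let $t\ge5$. By \eqref{eq:per}, \eqref{eq:Jmu} and Proposition \ref{prop:int}, $d$ solves \eqref{eq:L} in $Q_2(t,0)$ with $\de=0$ and constants independent of $t$. The cylinder $Q_{1/2}(t,0)$ covers a period. So Lemma \ref{lem:osc} and \eqref{eq:mono} give $\osc d(t)\le\vartheta\osc d(t-4)$, and therefore
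\begin{equation}\label{eq:exp}
\osc d(t)\le Ce^{-ct}\osc d(1),\qquad t\ge1 .
\end{equation}

Apply this to $u(\cdot+s)-u$ with $0<s\le1$. It shows that $u(t,\cdot)-u(t,0)$ converges uniformly to a function $\bar u$, which is Lipschitz by \eqref{eq:per}. By \eqref{eq:mono}, the solution starting from $\bar u$ equals, at time $s$,
$$
\lim_{t\to\infty}\big(u(t+s,\cdot)-u(t,0)\big)=\bar u+\la(s)
$$
for a constant $\la(s)$. By uniqueness, $\la(\cdot)$ is additive. It is continuous, so $\la(s)=\la s$. Applying \eqref{eq:exp} to two solutions of this form shows that they differ by a constant.

Now take $d=u-\bar u-\la t$. By \eqref{eq:exp} and \eqref{eq:mono}, $d$ converges exponentially fast to a constant, which we absorb into $\bar u$. For $t\ge1$ we have $d_x=b(y-\bar y)$, where $y-\bar y$ is bounded and Lipschitz on $[0,2]$ uniformly in $t$. If $|y-\bar y|=\eta$ at a point of $[0,1]$, then $y-\bar y$ keeps its sign and exceeds $\eta/2$ in modulus on an interval of length $c\eta$. Hence $\|d_x\|_\infty^2\lesssim\osc d$, and $d_x$ also decays exponentially. If $[w]_\ka<\infty$, then $v(t)$ and $\bar u'$ are bounded in $C^\ka$ for $t\ge1$, as in \eqref{eq:hol}. Interpolation gives the last assertion.\qed

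\subsection{Proof of Corollary \ref{cor:white}}

On $\R$, $w$ is a two-sided Brownian motion. Its $\frac14$-H\"older seminorms on the intervals $[n,n+1]$ are identically distributed and have moments of all orders. By the Borel--Cantelli lemma, they are almost surely $O((1+|n|)^{1/8})$. Interpolate $w$ linearly on $[n,n+1]$ with mesh $1/\lceil(1+|n|)^{1/2}\rceil$. The interpolation error is bounded, and the slope is $O((1+|x|)^{1/2})$. So (N) holds. The functions $w^\e=\psi^\e*w$, $\e\le1$, satisfy (N) with common $W$ and $H$, and converge to $w$ locally uniformly. Theorem \ref{thm:line}(ii) gives (i).

On $\T$, $w$ is a Brownian motion on $[0,1]$, extended with periodic increments. L\'evy's modulus of continuity gives $\|w^\e-w\|_\infty\lesssim\sqrt{\e\log(1/\e)}$. Also $[w^\e-w]_\ka\to0$ for every $\ka<\frac12$. Parts (i) and (ii) of Theorem \ref{thm:torus} give (ii).\qed

\medskip
The same argument shows that fractional Brownian motion of any Hurst index satisfies (N) almost surely.

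\begin{rem}\label{rem:para}
{\rm Assume the hypotheses of \cite{FHSX}, and take $\psi$ smooth. By Theorem 3.1 and Lemma 5.2 of that paper, the paracontrolled solution is almost surely the limit of $u^\e$ along a suitable sequence $\e\downarrow0$. This holds on a time interval whose length depends only on $\|u_0\|_{C^\a}$ and the enhanced noise. On that interval it therefore equals our $u$. By Theorem \ref{thm:torus}(ii), $\|u(t)\|_{C^\a}$ is bounded on bounded time intervals. So the paracontrolled solution can be restarted indefinitely, and it equals $u$ for all times.}
\end{rem}

\section{Degenerate coefficients on the torus}\label{sec:deg}

We use two theorems on nonlinear operators in a Banach space. Suppose that $\mathcal A$ is densely defined and that $R_\la=(I-\la\mathcal A)^{-1}$ is an everywhere defined contraction for each $\la>0$. By the theorem of Crandall and Liggett \cite{CL}, $S_t=\lim_nR_{t/n}^n$ is then a strongly continuous contraction semigroup, and $C^1$-solutions of $\dot u=\mathcal Au$ are its orbits. By the theorem of Brezis and Pazy \cite{BP}, pointwise convergence of the resolvents of such operators implies convergence of the orbits, uniformly on bounded time intervals.

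\begin{proof}[Proof of Theorem \ref{thm:deg}]
Let $L$ be the Lipschitz constant of $G$.

\emph{Step 1: contraction.} Let $\mathcal A_wu=J$ and $\mathcal A_w\tilde u=\tilde J$, and let $x$ be a maximum point of $u-\tilde u$. Then $z(x)=\tilde z(x)$. If $J(x)>\tilde J(x)$, then \eqref{eq:A} gives $z>\tilde z$, and hence $u'>\tilde u'$, immediately to the right of $x$. This is impossible, so $J(x)\le\tilde J(x)$. It follows that $R_\la$ is a contraction on its domain.

\emph{Step 2: smooth approximations.} Let $(\fa_n,G_n,w_n)$ be any sequence of smooth triples converging locally uniformly to $(\fa,G,w)$. We require that $w_n$ be a periodic environment, that $\fa_n'$ lie between positive constants depending on $n$, and that $|G_n'|\le L$. Denote the corresponding operators by $\mathcal A_n$.

For $f\in C(\T)$, the equation $u-\la\mathcal A_nu=f$ has a solution in $C^2(\T)$ by the Leray--Schauder theorem. Indeed, the maximum principle bounds $u$. The equation then gives $|u''|\le C_n(1+|u'|)$, and $u'$ vanishes somewhere, so $u$ is bounded in $C^2$.

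For this solution, the function $s\mapsto\Psi_n(w_n(x')-w_n(s),z(s))$ has derivative $P_n(w_n(x')-w_n(s),z(s))\,J(s)$. Hence, with $I$ the interval between $x$ and $x'$,
\begin{equation}\label{eq:inc}
\Big|z(x')-\Psi_n\big(w_n(x')-w_n(x),z(x)\big)-\int_x^{x'}J\Big|\le\big(e^{L\osc_Iw_n}-1\big)\int_I|J| .
\end{equation}

\emph{Step 3: convergence of the resolvents.} Write $w_n=w_{0,n}+\sigma_nx$ with $w_{0,n}$ periodic. For $Y\in C^1(\T)$ and $c\in\R$, set
$$
u_n^*(x)=c+\int_0^xB_n(w_{0,n},Y+k_n),
$$
where $k_n$ is the unique constant that makes $u_n^*$ periodic. By strict monotonicity, $k_n$ converges. So $u_n^*$ converges uniformly to the function $u^*$ defined in the same way from $(\fa,G,w)$. By \eqref{eq:gauge}, $\mathcal A_nu_n^*$ is bounded uniformly in $n$. Step 1 gives, for $u_n=(I-\la\mathcal A_n)^{-1}f$,
\begin{equation}\label{eq:res}
\|u_n-u_n^*\|_\infty\le\|f-u_n^*\|_\infty+C_Y\la .
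\end{equation}
Thus $u_n$ and $J_n=(u_n-f)/\la$ are bounded. The function $z_n$ takes the value $\fa_n(0)$ somewhere, so by \eqref{eq:inc} the $z_n$ are bounded and equicontinuous. Along a subsequence, $u_n\to u$ in $C^1$ and $J_n\to J=(u-f)/\la$ uniformly. The inequality \eqref{eq:inc} passes to the limit and implies \eqref{eq:A}. Hence $u=R_\la f$, and by Step 1 the whole sequence converges.

\emph{Step 4: conclusion.} Taking $f=u^*$ in \eqref{eq:res} shows that $R_\la u^*\to u^*$ as $\la\downarrow0$. The functions $u^*$ are dense in $C(\T)$: for smooth $f$, take $c=f(0)$ and $Y$ uniformly close to $\Psi(-w_0,\fa(f'))$. So $\mathcal A_w$ is densely defined. By the two theorems quoted above, it generates a contraction semigroup, which is the limit of the semigroups of every smooth approximating sequence.

For a general sequence $w_n\to w$, choose for each $n$ a smooth triple close to $(\fa,G,w_n)$ whose orbit from $u_0$ is within $1/n$ of $S_t^{w_n}u_0$ on $[0,T]$. These triples can be chosen to converge to $(\fa,G,w)$, and the asserted convergence follows. Under (A), mollify $\fa,G,w$ and $u_0$. The resulting classical solutions converge to $S_t^wu_0$. By the compactness statement in the proof of Theorem \ref{thm:line}, they also converge to the solution of the Cauchy problem, so the two agree.
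\end{proof}

\end{document}
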